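\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gr}{gr}
\newcommand\Aaut{A_{\rm aut}}
\newcommand\op{{\rm op}}
\newcommand\cT{\mathcal T}
\newcommand\cC{\mathcal C}
\newcommand\ra{\mathsf a}
\newcommand\rb{\mathsf b}
\newcommand\one{\mathbf 1}

\numberwithin{equation}{section}

\title{Homological properties of quantum symmetry algebras of Frobenius algebras}
\author{Claude}
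\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a self-dual resolution of the counit of the quantum permutation algebra $A_s(n)$, $n\geq 4$, and deduce that $A_s(n)$ is Calabi-Yau of dimension $3$ over every commutative ring. The method applies, over any field, to a Frobenius algebra $R$ of dimension at least $4$ whose handle element is a scalar. Its quantum symmetry algebra is twisted Calabi-Yau of dimension $3$ exactly when $R$ is separable, and in that case we compute the cohomology with trivial coefficients. Over an algebraically closed field, this settles the cohomological dimension and the twisted Calabi-Yau property for every measure on a semisimple algebra. For unrestricted Frobenius algebras in characteristic zero, we show that the algebra of any finitely presented group occurs as a retract of a quantum symmetry algebra.
\end{abstract}

\maketitle

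\section{Introduction}

Let $k$ be a non-zero commutative ring. The quantum permutation algebra $A_s(n)$ is the $k$-algebra generated by the entries of an $n\times n$ matrix $u=(u_{jl})$ in which every row and every column consists of orthogonal idempotents with sum $1$. It is a Hopf algebra, with
$$\Delta(u_{jl})=\sum_m u_{jm}\otimes u_{ml},\qquad \varepsilon(u_{jl})=\delta_{jl},\qquad S(u_{jl})=u_{lj},$$
and was introduced over $\mathbb C$ by Wang \cite{wan}. For $k$ an algebraically closed field of characteristic zero and $n\geq4$, Bichon \cite{bic16} showed that its cohomological dimension is $3$. Bichon, Franz and Gerhold \cite{bfg} then proved that it is Calabi-Yau, and found its cohomology with trivial coefficients. Our first result removes all assumptions on $k$ and exhibits a resolution on which these properties are visible.

\begin{theorem}\label{thm:asn}
Let $k$ be any non-zero commutative ring, let $n\geq4$ and put $A=A_s(n)$. Then $A$ is a free $k$-module, and the sequence of right $A$-modules
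\begin{equation}\label{eq:res}
0\to A\longrightarrow\bigoplus_{j=1}^n(1-u_{jj})A\xrightarrow{\ 1-u\ }\bigoplus_{j=1}^n(1-u_{jj})A\longrightarrow A\xrightarrow{\ \varepsilon\ }k\to0
\end{equation}
is exact, where the unlabelled maps are $a\mapsto((1-u_{jj})a)_j$ and $(a_j)_j\mapsto\sum_ja_j$. The algebra $A$ is Calabi-Yau of dimension $3$, and $H^q(A,k)$ is $k$ for $q=0,3$ and is zero otherwise.
\end{theorem}

The algebra $A_s(n)$ is the case $R=k^n$ of the quantum symmetry algebra $\Aaut(R,\varphi)$ of a measured algebra, that is, of a Frobenius algebra $R$ with a chosen Frobenius form $\varphi$. Such a pair has a Nakayama automorphism $\nu$ and a central handle element $\omega$ (see Section 2). The general theorem of \cite{bfg} assumes characteristic zero, $\dim R\geq4$, and that $\varphi$ is \textsl{normalizable}: $\varphi(1)\neq0$ and $\omega$ is a non-zero scalar, which forces $R$ to be semisimple. It states that $\Aaut(R,\varphi)$ is then twisted Calabi-Yau of dimension $3$, and Calabi-Yau when $\varphi$ is a trace. Our main result is the following.

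\begin{theorem}\label{thm:main}
Let $k$ be any field, and let $(R,\varphi)$ be a measured algebra with $\dim R\geq4$ whose handle element is a scalar, possibly zero. Put $A=\Aaut(R,\varphi)$, and let $\chi\colon A\to k$ be the character corresponding to the automorphism $\nu^2$.
\begin{enumerate}
\item $A$ is of type $FP_\infty$. We have $\Ext^q_A(k,A)=0$ for $q\neq3$, and $\Ext^3_A(k,A)\simeq{}_\chi k$.
\item If $R$ is separable, then $A$ is twisted Calabi-Yau of dimension $3$, and it is Calabi-Yau if and only if $\nu^2=\id$. For $q=0,1,2,3$, the spaces $H^q(A,k)$ have dimensions
$$1,\qquad m,\qquad m-1+c,\qquad c,$$
where $m=\dim\Ker(\nu-\id)-\dim Z(R)$, and $c=1$ if $\nu^2=\id$, $c=0$ otherwise.
\item If $R$ is not separable, then $\cd(A)=\infty$.
\end{enumerate}
\end{theorem}

We also examine what happens when $\omega$ is not a scalar. For semisimple $R$ over an algebraically closed field, Theorem \ref{thm:ss} gives a complete answer, with no condition on the measure, the dimension or the characteristic. For arbitrary $R$ no statement of this kind can hold. Already over $\mathbb C$ and with $\omega^2=0$, the cohomology of $\Aaut(R,\varphi)$ can contain that of any prescribed finitely presented group (Theorem \ref{thm:wild}).

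The proof in \cite{bfg} transports information from $\mathcal O({\rm PSL}_q(2))$ along a monoidal equivalence of Mrozinski \cite{mro}, by means of a theorem of Wang, Yu and Zhang \cite{wyz}. Monoidal invariance has since been understood much better \cite{rz,bic26}. However, that equivalence is established for normalizable measures in characteristic zero, and finiteness of the cohomological dimension is not a monoidal invariant, by an example of Zhu (see \cite{bic26}). We argue directly instead. We replace $A$ by a Morita equivalent algebra, show that it is a flat deformation of a Segre product of two preprojective algebras, and prove exactness on leading terms.

Several ingredients have precedents. The shape of our resolution is modelled on the one found by Collins, H\"artel and Thom \cite{cht} for free orthogonal quantum groups; see also \cite{bic13} and its Temperley-Lieb version in \cite{krvv}. Preprojective algebras of commutative Frobenius algebras were introduced by de Thanhoffer de V\"olcsey and Presotto \cite{tp}, and the flatness proof follows the pattern of Braverman and Gaitsgory \cite{bg}. A different normal form for $A_s(n)$ over $\mathbb C$, by a Gr\"obner basis, is due to Schmitz and Wack \cite{sw}.

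Section 2 fixes the terminology. Section 3 contains the flatness theorem, and Section 4 the resolution and its self-duality. In Section 5 we prove Theorems \ref{thm:asn} and \ref{thm:main} and treat arbitrary measures on semisimple algebras. Section 6 deals with nilpotent handle elements.

\section{Preliminaries}

\subsection{Notations and conventions}
Except in the proof of Theorem \ref{thm:asn}, $k$ is a field. Unadorned $\otimes$ and $\Hom$ are over $k$. A module is of type $FP_\infty$ if it has a resolution by finitely generated projective modules. Over a Hopf algebra $A$ we use right modules, and $k$ denotes the trivial one. We say that $A$ is of type $FP_\infty$ if $k$ is. The Hochschild cohomology $H^*(A,k)$ is $\Ext_A^*(k,k)$, and the cohomological dimension $\cd(A)$ is the projective dimension of $k$ (see \cite{bic13,wyz}). We adopt the terminology of \cite{bfg}.

\begin{definition}
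A Hopf algebra $A$ is \textsl{homologically smooth} if $k$ has a finite resolution by finitely generated projective modules. It is \textsl{twisted Calabi-Yau of dimension $d$} if moreover $\Ext_A^q(k,A)=0$ for $q\neq d$, and $\Ext_A^d(k,A)$ is the left module ${}_\chi k$ defined by a character $\chi$. It is \textsl{Calabi-Yau} if in addition $\chi=\varepsilon$.
\end{definition}

When $S^2=\id$, as for $A_s(n)$, the last condition is the Calabi-Yau condition of Ginzburg \cite{gin}. In general Ginzburg's condition also requires $S^2$ to be inner, a question that we do not consider.

\subsection{Measured algebras}
A \textsl{measured algebra} is a finite-dimensional algebra $R$ with a linear form $\varphi$ such that $(r,s)\mapsto\varphi(rs)$ is non-degenerate. Projective and injective $R$-modules then coincide. We fix bases $(x_a)$, $(y_a)$ with $\varphi(y_ax_b)=\delta_{ab}$. For $r\in R$,
\begin{equation}\label{eq:dual}
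r=\sum x_a\varphi(y_ar)=\sum\varphi(rx_a)y_a,\qquad \sum rx_a\otimes y_a=\sum x_a\otimes y_ar.
\end{equation}
Thus the \textsl{handle element} $\omega=\sum x_ay_a$ is central. The \textsl{Nakayama automorphism} is defined by $\varphi(rs)=\varphi(s\nu(r))$. It preserves $\varphi$, and
\begin{equation}\label{eq:nak}
\sum x_a\otimes y_a=\sum\nu(y_a)\otimes x_a=\sum\nu(x_a)\otimes\nu(y_a).
\end{equation}
The measured algebra $(R^\op,\varphi)$ has dual bases $(y_a)$, $(x_a)$, handle element $\omega$ and Nakayama automorphism $\nu^{-1}$.

\begin{examples}
The handle element is a scalar in each of the following cases.
\begin{enumerate}
\item $R=k^n$, with $\varphi$ the sum of the coordinates. Here $\omega=1$.
\item $R=M_d(k)$, with any measure $\varphi={\rm tr}(Q\,\cdot)$. Here $\omega={\rm tr}(Q^{-1})$ and $\nu(r)=QrQ^{-1}$.
\item $R$ is the algebra of a finite group, and $\varphi$ is the coefficient of the unit. Here $\omega$ is the order of the group.
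\item $R$ is the exterior algebra on two generators, and $\varphi$ is the top coefficient. Here $\omega=0$.
\end{enumerate}
\end{examples}

\subsection{Quantum symmetry algebras}
The universal Hopf algebra coacting on the algebra $R$ and preserving $\varphi$ is denoted $\Aaut(R,\varphi)$ \cite{wan,bic00,mro}. A Hopf algebra coaction that preserves a non-degenerate bilinear form also preserves the inverse tensor, and the Tannakian construction gives the following presentation. The algebra $A=\Aaut(R,\varphi)$ is universal among algebras equipped with an algebra map $R\to R\otimes A$, $r\mapsto r_{(0)}\otimes r_{(1)}$, such that
\begin{equation}\label{eq:pres}
\varphi(r_{(0)})r_{(1)}=\varphi(r)1,\qquad \sum x_{a(0)}\otimes y_{a(0)}\otimes x_{a(1)}y_{a(1)}=\sum x_a\otimes y_a\otimes1.
\end{equation}
In particular $\omega$ is coinvariant, and the characters of $A$ correspond to the automorphisms of $(R,\varphi)$.

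\section{A deformation of a Segre product}

In this section and the next, $(R,\varphi)$ and $(R',\varphi')$ are measured algebras of dimension at least $4$ such that
\begin{equation}\label{eq:hyp}
\varphi(1)=\varphi'(1),\qquad \text{$\omega$ and $\omega'$ are scalars, and } \omega=\omega'.
\end{equation}
Objects attached to $R'$ carry a prime. The application will be to $R'=R^\op$.

Put $T=R\otimes R'$, and regard $R$ and $R'$ as commuting subalgebras of $T$. Let $K=k\times T$, and let $e_0,e_1$ be the units of its two factors. Consider the $K$-bimodule $W=Ti\oplus pT$, where $i=e_1ie_0$ freely generates a left $T$-module and $p=e_0pe_1$ freely generates a right $T$-module. Let $\cT=\bigoplus_d\cT_d$ be the tensor algebra of $W$ over $K$. We define $F$ to be the quotient of $\cT$ by the ideal generated by
\begin{equation}\label{eq:rel}
\begin{aligned}
\ra(r)&=pri-\varphi(r)e_0\quad(r\in R),&\qquad \rb&=\sum x_a\,ip\,y_a-e_1,\\
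\ra'(r')&=pr'i-\varphi'(r')e_0\quad(r'\in R'),&\qquad \rb'&=\sum x'_b\,ip\,y'_b-e_1.
\end{aligned}
\end{equation}
It is filtered by the degree in $i$ and $p$. Let $G=\bigoplus_dG_d$ be the quotient of $\cT$ by the degree $2$ components of the elements \eqref{eq:rel}.

\begin{theorem}\label{thm:pbw}
The natural surjection $G\to\gr F$ is an isomorphism. Each $G_d$ is a projective right $K$-module, and $F$ is projective as a left and as a right $K$-module.
\end{theorem}

The proof occupies the rest of the section. We first study an algebra built from $R$ alone.

\subsection{Preprojective algebras}
Let $\Pi$ be the quotient of the tensor algebra of $Ri\oplus pR$ over $k\times R$ by the relations
$$pi=0,\qquad\sum x_a\,ip\,y_a=0.$$
For commutative $R$ this is the algebra of \cite{tp}, and for $R=k^n$ it is the preprojective algebra of a star with $n$ edges. Put $U_d=\Pi_de_0$ and $V_d=\Pi_de_1$, these spaces being zero for $d<0$. For quivers, the next lemma amounts to the Koszul property \cite{ee}.

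\begin{lemma}\label{lem:koszul}
For $d\geq0$, the sequences
\begin{gather}
0\to U_{d-1}\xrightarrow{\ \cdot p\ }V_d\xrightarrow{\ \cdot i\ }U_{d+1}\to0,\label{eq:K1}\\
0\to V_{d-1}\xrightarrow{\ \iota\ }U_d\otimes R\xrightarrow{\ \mu\ }V_{d+1}\to0\label{eq:K2}
\end{gather}
are exact, where $\iota(f)=\sum fx_ai\otimes y_a$ and $\mu(f\otimes r)=fpr$. The second one is a split sequence of projective right $R$-modules.
\end{lemma}

\begin{proof}
The maps $\iota$ and $\mu$ are $R$-linear, and the two defining relations commute with $k\times R$, by \eqref{eq:dual}. Hence $\Pi_{d+1}$ is the quotient of $\Pi_d\otimes_{k\times R}(Ri\oplus pR)$ by the products of $\Pi_{d-1}$ with these relations. This gives exactness, except for the injectivity of $\cdot p$ and $\iota$. To obtain it, we prove two stronger statements by induction.
\begin{enumerate}
\item[$(P_d)$] $\dim(EpR)\geq2\dim E$ for every subspace $E\subset U_d$.
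\item[$(Q_d)$] $\dim Y\leq2\dim(Yi)$ for every submodule $Y\subset V_d$.
\end{enumerate}
Both are trivial for $d=-1$.

Assume $(P_{d-1})$. Taking for $E$ the kernel of $\cdot p$, we see that \eqref{eq:K1} is exact. Let $Y\subset V_d$ be a submodule. The kernel of $\cdot i$ on $Y$ is $Ep$ for some $E\subset U_{d-1}$, and $EpR\subset Y$. So this kernel has dimension at most $\frac12\dim Y$, which proves $(Q_d)$.

Assume $(Q_{d-1})$. For a subspace $E\subset U_d$, consider the submodule $Y=\iota^{-1}(E\otimes R)$. Since $(\id\otimes\varphi)\iota(f)=fi$, we have $Yi\subset E$, and hence $\dim Y\leq2\dim E$. The case $E=0$ shows that $\iota$ is injective. In general
$$\dim(EpR)=\dim(E\otimes R)-\dim Y\geq(\dim R-2)\dim E\geq2\dim E,$$
which proves $(P_d)$.

Finally $V_{-1}=0$ and $V_0=R$. If $V_{d-1}$ is projective, it is injective, so \eqref{eq:K2} splits and $V_{d+1}$ is projective.
\end{proof}

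The space $\cT_de_0$ is a tensor power of $T$. It is thus the tensor product of the analogous spaces for $R$ and for $R'$, and the same holds for $\cT_de_1$. Under these identifications, the relations of $G$ in degree $2$ are spanned by the tensors in which one factor is a relation of $\Pi$ or $\Pi'$ and the other factor is arbitrary. Therefore $G$ is a Segre product:
\begin{equation}\label{eq:segre}
G_de_0=U_d\otimes U'_d,\qquad G_de_1=V_d\otimes V'_d.
\end{equation}
Here $i$ and $p$ act on the right on both factors at once, while $R$ acts on the first factor and $R'$ on the second. In particular $G_d$ is a projective right $K$-module.

\subsection{Proof of Theorem \ref{thm:pbw}}
We shall use four identities in $\cT$:
\begin{gather}
\ra(1)=\ra'(1),\qquad\sum x'_b\,\rb\,y'_b=\sum x_a\,\rb'\,y_a,\label{eq:S1}\\
\sum x_ai\,\ra(y_a)=\rb\,i,\qquad p\,\rb=\sum\ra(x_a)\,py_a.\label{eq:S2}
\end{gather}
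The first two express \eqref{eq:hyp}. The last two follow from \eqref{eq:dual}, and have primed versions. Note also that $\rb$ commutes with $R$, and $\rb'$ with $R'$.

Let $\mathsf R\subset\cT_0\oplus\cT_2$ be the $K$-bimodule generated by the elements \eqref{eq:rel}, and put $I_d=\sum_{l+m\leq d-2}\cT_l\mathsf R\cT_m$. The degree $d$ components of the elements of $I_d$ form the kernel $J_d$ of $\cT_d\to G_d$. To prove that $G\simeq\gr F$, it suffices to show that for all $d$
\begin{equation}\label{eq:claim}
I_d\cap\cT_{<d}=I_{d-1}.
\end{equation}
This is clear for $d\leq1$. Let $d\geq2$, assume \eqref{eq:claim} for $d-1$, and put $I_d^\circ=I_{d-1}+I_{d-1}W$. The map $I_{d-1}/I_{d-2}\to\cT_{d-1}$ is injective. It remains so after applying $-\otimes_KW$, because $W$ is projective. As $I_{d-2}W\subset I_{d-1}$, we obtain $I_d^\circ\cap\cT_{<d}=I_{d-1}$. It is therefore enough to show that the map
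$$\tau\colon I_d/I_d^\circ\longrightarrow\cT_d/J_{d-1}W=G_{d-1}\otimes_KW$$
which takes the degree $d$ component is injective.

The space $I_d/I_d^\circ$ is spanned by the classes of the products $gz$, with $g\in\cT_{d-2}$ and $z\in\mathsf R$. Such a class depends only on $z$ and on the image of $g$ in $G_{d-2}$. Indeed, an element of $J_{d-2}$ lies in $I_{d-2}+\cT_{<d-2}$, and $(I_{d-2}+\cT_{<d-2})\mathsf R\subset I_d^\circ$.

We treat $(I_d/I_d^\circ)e_0$ and $(I_d/I_d^\circ)e_1$ separately. Each is the sum of the images of two maps $\pi,\pi'$, which are exchanged by the symmetry between $R$ and $R'$. It suffices to check that $\pi$ vanishes on $\Ker(\tau\pi)$, and that $\im(\tau\pi)\cap\im(\tau\pi')$ is spanned by elements $\tau\pi(v)$ with $\pi(v)\in\im\pi'$.

\smallskip
\textsl{The idempotent $e_0$.} Here $\pi$ is defined on $G_{d-2}e_0\otimes R$, by $g\otimes r\mapsto g\,\ra(r)$. By \eqref{eq:segre},
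$$\tau\pi=\mu\otimes(\cdot p)\colon(U_{d-2}\otimes R)\otimes U'_{d-2}\longrightarrow V_{d-1}\otimes V'_{d-1}.$$
By Lemma \ref{lem:koszul}, its kernel is $\iota(V_{d-3})\otimes U'_{d-2}$. This is zero if $d=2$. Otherwise $U'_{d-2}=V'_{d-3}i$, and the kernel consists of the elements $\sum gx_ai\otimes y_a$ with $g\in G_{d-3}e_1$. By \eqref{eq:S2}, $\pi$ sends such an element to the class of $g\rb i\in I_{d-1}W$, which is zero.

The image of $\tau\pi$ is $V_{d-1}\otimes U'_{d-2}p$. So the two images intersect in $U_{d-2}p\otimes U'_{d-2}p$, which consists of the elements $\tau\pi(g\otimes1)$. By \eqref{eq:S1}, $\pi(g\otimes1)=\pi'(g\otimes1)$.

\smallskip
\textsl{The idempotent $e_1$.} Here $\pi$ is defined on $G_{d-2}e_1\otimes R'$, by $g\otimes r'\mapsto g\,\rb\,r'$, and
$$\tau\pi=\iota\otimes(\cdot i)\otimes\id\colon V_{d-2}\otimes V'_{d-2}\otimes R'\longrightarrow(U_{d-1}\otimes R)\otimes(U'_{d-1}\otimes R').$$
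Its kernel is $V_{d-2}\otimes U'_{d-3}p\otimes R'$. This is spanned by the elements $gpr\otimes r'$ with $g\in G_{d-3}e_0$ and $r\in R$. By \eqref{eq:S2}, $\pi$ sends such an element to the class of
$$gp\,\rb\,rr'=\sum g\,\ra(x_a)\,py_arr'\in I_{d-1}W,$$
which is zero.

The image of $\tau\pi$ is $\iota(V_{d-2})\otimes(U'_{d-1}\otimes R')$. So the two images intersect in $\iota(V_{d-2})\otimes\iota'(V'_{d-2})$, which consists of the elements $\tau\pi(\sum gx'_b\otimes y'_b)$. By \eqref{eq:S1}, $\pi(\sum gx'_b\otimes y'_b)=\pi'(\sum gx_a\otimes y_a)$.

\smallskip
This proves \eqref{eq:claim}. Since each $G_d$ is a projective right $K$-module, the filtration of $F$ splits over $K$ and $F$ is right projective. Exchanging $i$ and $p$ identifies $F^\op$ with the algebra attached to $R^\op$ and $R'^{\,\op}$, so $F$ is also left projective. \qed

\section{The resolution}

Let $M$ be a right $F$-module and $N$ a left $F$-module. For $j=0,1$ write $M_j=Me_j$ and $N_j=e_jN$. The relations $\ra(r)=0$ and $\rb=0$ say precisely that the maps
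\begin{equation}\label{eq:iso}
R\otimes N_0\to N_1,\ r\otimes n\mapsto rin,\qquad N_1\to R\otimes N_0,\ n\mapsto\sum x_a\otimes py_an
\end{equation}
are inverse isomorphisms of left $R$-modules. Let $(X_c)=(x_ax'_b)$ and $(Y_c)=(y_ay'_b)$ be the dual bases of the measured algebra $(T,\varphi\otimes\varphi')$. We put
$$B=M\otimes_KN=(M_0\otimes N_0)\oplus(M_1\otimes_TN_1),\qquad C^+=M_1\otimes N_0,\qquad C^-=M_0\otimes N_1,$$
so that $C=C^+\oplus C^-$ is $M\otimes_KW\otimes_KN$. Define $\theta\colon C\to C$ and $\alpha,\beta\colon C\to B$ by the following values on $f\otimes n$:
$$\begin{array}{c|ccc}
&\theta&\alpha&\beta\\ \hline
C^+&\sum fx_ai\otimes y_ain&fi\otimes n&f\otimes_Tin\\
C^-&\sum fpx_a\otimes py_an&fp\otimes_Tn&f\otimes pn
\end{array}$$
Define $\theta'$ in the same way as $\theta$, using $R'$. Both $\theta$ and $\theta'$ exchange $C^+$ and $C^-$. Define also $\gamma,\delta\colon B\to C$ by
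$$\begin{array}{c|cc}
&\gamma&\delta\\ \hline
M_0\otimes N_0&fp\otimes n&f\otimes in\\
M_1\otimes_TN_1&\sum fX_ci\otimes Y_cn&\sum fX_c\otimes pY_cn
\end{array}$$
These are well defined by \eqref{eq:dual}. We denote by $\cC(M,N)$ the sequence
$$0\to B\xrightarrow{\ \partial_3\ }C^+\xrightarrow{\ \partial_2\ }C^-\xrightarrow{\ \partial_1\ }B\to0,$$
where $\partial_1=\beta-\alpha$, $\partial_2=\theta-\theta'$, and $\partial_3$ is $\gamma$ on $M_0\otimes N_0$ and $-\delta$ on $M_1\otimes_TN_1$.

\begin{theorem}\label{thm:res}
The sequence $\cC(F,N)$ is a resolution of $N$, and $\cC(M,F)$ is a resolution of $M$, the augmentations being the action maps.
\end{theorem}

\subsection{Two lemmas}
The first lemma shows in particular that $\cC(M,N)$ is a complex.

\begin{lemma}\label{lem:id}
We have $\theta^2=\id$, $\alpha\theta=\beta$ and $\theta\gamma=\delta$, and likewise for $\theta'$.
\end{lemma}

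\begin{proof}
We use \eqref{eq:dual} and \eqref{eq:rel}; the indices $a,l$ refer to $R$ and $b$ refers to $R'$. On $C^+$,
$$\theta^2(f\otimes n)=\sum fx_aipx_l\otimes\varphi(y_ly_a)n=\sum fx_aipy_a\otimes n=f\otimes n,$$
and $\alpha\theta(f\otimes n)=\sum fx_aip\otimes_Ty_ain=f\otimes_Tin$. On $C^-$,
$$\theta^2(f\otimes n)=\sum f\varphi(x_ax_l)\otimes y_lipy_an=\sum f\otimes x_aipy_an=f\otimes n,$$
and $\alpha\theta(f\otimes n)=\sum f\varphi(x_a)\otimes py_an=f\otimes pn$. On $M_0\otimes N_0$ we have $\theta\gamma(f\otimes n)=\sum f\varphi(x_a)\otimes y_ain=f\otimes in$. Finally, on $M_1\otimes_TN_1$,
$$\theta\gamma(f\otimes n)=\sum fx'_bx_aipx_l\otimes py_ly_ay'_bn=\sum fx'_b(x_aipy_a)x_l\otimes py_ly'_bn=\delta(f\otimes n).\qedhere$$
\end{proof}

Now let $M=F$, and filter $B$ and $C$ by the filtration of $F$. By Theorem \ref{thm:pbw} and \eqref{eq:segre}, the graded pieces are
\begin{gather*}
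\bar B_d=(U_d\otimes U'_d\otimes N_0)\oplus\bigl((V_d\otimes V'_d)\otimes_TN_1\bigr),\qquad \bar C_d^+=V_d\otimes V'_d\otimes N_0,\\
\bar C_d^-=U_d\otimes U'_d\otimes N_1=\bigl((U_d\otimes R)\otimes(U'_d\otimes R')\bigr)\otimes_TN_1.
\end{gather*}
The maps $\beta$ and $\delta$ preserve the filtration. The maps $\alpha,\gamma,\theta,\theta'$ raise it by at most $1$, and induce graded maps $\bar\alpha,\bar\gamma,\bar\theta,\bar\theta'$ of degree $1$.

\begin{lemma}\label{lem:lead}
The map $\bar\gamma$ is injective, $\im\bar\gamma=\Ker\bar\theta\cap\Ker\bar\theta'$, and $\Ker\bar\alpha=\im\bar\theta+\im\bar\theta'$.
\end{lemma}

\begin{proof}
Define graded subspaces $E^\pm\subset\bar C^\pm$ by
$$E_d^+=U_{d-1}p\otimes V'_d\otimes N_0,\qquad E_d^-=\bigl(\iota(V_{d-1})\otimes(U'_d\otimes R')\bigr)\otimes_TN_1,$$
and define $E'^{\pm}$ by exchanging the roles of $R$ and $R'$. The two components of $\bar\alpha$ are induced by $(\cdot i)\otimes(\cdot i)$ and $\mu\otimes\mu'$. Those of $\bar\gamma$ are induced by $(\cdot p)\otimes(\cdot p)$ and $\iota\otimes\iota'$. The sequences of Lemma \ref{lem:koszul} are split, so $\bar\gamma$ is injective and
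$$\Ker\bar\alpha=(E^++E'^+)\oplus(E^-+E'^-),\qquad\im\bar\gamma=(E^+\cap E'^+)\oplus(E^-\cap E'^-).$$
On $\bar C_d^+$ and on $\bar C_d^-$ respectively, $\bar\theta$ factors as
\begin{gather*}
V_d\otimes V'_d\otimes N_0\xrightarrow{\ \cdot i\ }U'_{d+1}\otimes(V_d\otimes N_0)\simeq U'_{d+1}\otimes(V_d\otimes_RN_1)\xrightarrow{\ \iota\ }U_{d+1}\otimes U'_{d+1}\otimes N_1,\\
U_d\otimes U'_d\otimes N_1\xrightarrow{\ \mu\ }U'_d\otimes(V_{d+1}\otimes_RN_1)\simeq U'_d\otimes(V_{d+1}\otimes N_0)\xrightarrow{\ \cdot p\ }V_{d+1}\otimes V'_{d+1}\otimes N_0.
\end{gather*}
Here $\cdot i$ and $\cdot p$ act on the primed factor, and the isomorphisms come from \eqref{eq:iso}. In each line the first arrow is surjective and the last is injective, by Lemma \ref{lem:koszul}. Reading off kernels and images, we find $\Ker\bar\theta=\im\bar\theta=E'^+\oplus E^-$. By symmetry $\Ker\bar\theta'=\im\bar\theta'=E^+\oplus E'^-$, and the lemma follows.
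\end{proof}

\subsection{Proof of Theorem \ref{thm:res}}
We keep $M=F$, and claim that $\gamma+\delta$ is injective and that
\begin{equation}\label{eq:exact}
\Ker(\beta-\alpha)=(1+\theta)C+(1+\theta')C,\qquad\{z\in C:\theta z=z=\theta'z\}=(\gamma+\delta)B.
\end{equation}
Injectivity follows from that of $\bar\gamma$, and the inclusions $\supset$ follow from Lemma \ref{lem:id}. For the other inclusions, let $z\neq0$ have leading term $\bar z$ of degree $d$.

If $\alpha z=\beta z$, then $\bar\alpha\bar z=0$. By Lemma \ref{lem:lead} there are $z_1,z_2$ of filtration at most $d-1$ such that $z-(1+\theta)z_1-(1+\theta')z_2$ has filtration at most $d-1$. If $\theta z=z=\theta'z$, then $\bar\theta\bar z=\bar\theta'\bar z=0$, so there is $v\in B$ such that $z-(\gamma+\delta)v$ has filtration at most $d-1$. In both cases the claim follows by induction on $d$.

The cokernel of $\beta-\alpha\colon C\to B$ is $F\otimes_FN=N$, since $K$ and $W$ generate $F$. As $(\beta-\alpha)\theta=\alpha-\beta$, this is also the cokernel of $\partial_1$.

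Let $z\in\Ker\partial_1$, and write $z=(1+\theta)z_1+(1+\theta')z_2$. Since $(1+\theta)\theta=1+\theta$, and likewise for $\theta'$, we may take $z_1,z_2\in C^+$. Comparing components gives $z_2=-z_1$ and $z=\partial_2z_1$.

Finally, $z\mapsto z+\theta z$ identifies $\Ker\partial_2$ with the space of common fixed points of $\theta$ and $\theta'$. By \eqref{eq:exact}, the $C^+$-component of $\gamma+\delta$ is thus an isomorphism $B\to\Ker\partial_2$. This component is $\partial_3$, up to a sign on the second summand of $B$. Hence $\cC(F,N)$ resolves $N$.

In particular $\cC(F,F)\to F$ is an exact complex of bimodules. Its terms are projective left $F$-modules, because $F$ is left projective over $K$. It therefore stays exact under $M\otimes_F-$, for any right module $M$, and this gives the second assertion. \qed

\subsection{Self-duality}
For a left $F$-module $L$, the complex $\Hom_F(\cC(F,N),L)$ is
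\begin{equation}\label{eq:cochain}
\Hom_K(N,L)\xrightarrow{\ \partial_1^*\ }\Hom(N_1,L_0)\xrightarrow{\ \partial_2^*\ }\Hom(N_0,L_1)\xrightarrow{\ \partial_3^*\ }\Hom_K(N,L).
\end{equation}
Writing elements of $F$ for the operators they define, we have
\begin{gather*}
\partial_1^*(f_0,f_1)=f_0p-pf_1,\qquad\partial_2^*(g)=\sum x_ai\,g\,y_ai-\sum x'_bi\,g\,y'_bi,\\
\partial_3^*(h)=\Bigl(ph,\ -\sum X_c\,h\,pY_c\Bigr).
\end{gather*}
By \eqref{eq:nak}, $F$ has an automorphism $\sigma$ that fixes $e_0,i,p$ and acts on $T$ by $(\nu\otimes\nu')^{-1}$. Let $N^\vee$ be the dual vector space of $N$, with the right action $(\lambda f)(n)=\lambda(\sigma(f)n)$.

\begin{proposition}\label{prop:dual}
A finite-dimensional left $F$-module $N$ is of type $FP_\infty$. Moreover $\Ext_F^q(N,F)=0$ for $q\neq3$, and $\Ext_F^3(N,F)\simeq N^\vee$ as right $F$-modules.
\end{proposition}

\begin{proof}
Each term of $\cC(F,N)$ has the form $F\otimes_KY$, with $Y$ a finite-dimensional $K$-module. Since $F$ is right projective over $K$, these terms are of type $FP_\infty$, and hence so is $N$. For the same reason $\Ext_F^q(F\otimes_KY,F)=\Ext_K^q(Y,F)$. This vanishes for $q>0$, since the left $K$-module $F$ is projective, hence injective. So $\Ext_F^*(N,F)$ is the cohomology of \eqref{eq:cochain} for $L=F$. By Theorem \ref{thm:res}, it suffices to identify this complex with $\cC(N^\vee,F)$.

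We use the obvious isomorphisms $N_j^\vee\otimes L_l\simeq\Hom(N_j,L_l)$, together with
$$N_1^\vee\otimes_TL_1\longrightarrow\Hom_T(N_1,L_1),\qquad\lambda\otimes z\longmapsto\Bigl(n\mapsto\sum\lambda(Y_cn)X_cz\Bigr).$$
This map is well defined by \eqref{eq:dual} and the identity $\sum X_ct\otimes Y_c=\sum X_c\otimes\sigma(t)Y_c$, a consequence of \eqref{eq:dual} and \eqref{eq:nak}. It is bijective for $L_1=T$, with inverse given by composition with $\varphi\otimes\varphi'$. Hence it is bijective for the projective module $L_1=e_1F$.

By \eqref{eq:nak} we have $\sum(\lambda\circ y_a)\otimes x_a=\sum\lambda x_a\otimes y_a$, and similarly for $R'$ and $T$. The differentials of \eqref{eq:cochain} thus become
\begin{align*}
\partial_1^*(\lambda_0\otimes z_0,\ \lambda_1\otimes_Tz_1)&=\lambda_0p\otimes z_0-\sum\lambda_1X_c\otimes pY_cz_1,\\
\partial_2^*(\lambda\otimes z)&=\sum\lambda x_ai\otimes y_aiz-\sum\lambda x'_bi\otimes y'_biz,\\
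\partial_3^*(\lambda\otimes z)&=(\lambda\otimes pz,\ -\lambda p\otimes_Tz).
\end{align*}
These are the maps $\partial_3,\partial_2,\partial_1$ of $\cC(N^\vee,F)$. All the identifications are right $F$-linear.
\end{proof}

\section{Quantum symmetry algebras}

\subsection{Scalar handle elements}
Let $(R,\varphi)$ and $A$ be as in Theorem \ref{thm:main}. Take $R'=R^\op$, so that \eqref{eq:hyp} holds and left $T$-modules are $R$-bimodules.

\begin{lemma}\label{lem:morita}
The functor $N\mapsto N_0$ is an equivalence from left $F$-modules to right $A$-modules. It sends $Fe_0$ to $A$, and induces an isomorphism $e_0Fe_0\simeq A^\op$ under which $p(r\otimes s)i$ corresponds to $\varphi(rs_{(0)})s_{(1)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:iso}, we may assume that $N_1=R\otimes N_0$, with $in=1\otimes n$ and $p=\varphi\otimes\id$. What remains of the module structure is a right $R$-action on $N_1$, commuting with the left one and subject to $\ra'=0$ and $\rb'=0$. Such an action has the form $(r\otimes n)s=rs_{(0)}\otimes ns_{(1)}$, for a unique algebra map $R\to R\otimes{\rm End}(N_0)^\op$. The two relations read
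$$\varphi(s_{(0)})\,ns_{(1)}=\varphi(s)n,\qquad\sum\varphi(rx_{a(0)})\,y_{a(0)}\otimes nx_{a(1)}y_{a(1)}=r\otimes n.$$
These are the relations \eqref{eq:pres}, which gives the equivalence. The modules $Fe_0$ and $A$ both represent the functor $N\mapsto N_0$ to vector spaces, so they correspond, as do their endomorphism algebras. The last formula is obtained by computing $p((1\otimes n)$ multiplied by $r$ on the left and $s$ on the right$)$.
\end{proof}

The trivial $A$-module corresponds to the $F$-module $\one$ with $\one_0=k$ and $\one_1=R$, on which $i$ acts as the unit map and $p$ as $\varphi$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Proposition \ref{prop:dual} and Lemma \ref{lem:morita}, $A$ is of type $FP_\infty$ and $\Ext_A^q(k,A)=\Ext_F^q(\one,Fe_0)$ vanishes for $q\neq3$. For $q=3$ we obtain the line $\one^\vee e_0$. Since $\nu'=\nu^{-1}$, the element $p(r\otimes s)i$ acts on this line by
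$$\varphi\bigl(\nu^{-1}(r)\nu(s)\bigr)=\varphi\bigl(r\nu^2(s)\bigr).$$
By Lemma \ref{lem:morita}, this is the character $\chi$.

(2) Separability means that $R$ is a projective $T$-module. The terms of $\cC(F,\one)$ are then finitely generated projective $F$-modules, so $A$ is twisted Calabi-Yau of dimension $3$. Clearly $\chi=\varepsilon$ if and only if $\nu^2=\id$.

The cohomology $H^*(A,k)$ is computed by \eqref{eq:cochain} with $N=L=\one$. Identify $R$ with its dual by $h\mapsto\varphi(h\,\cdot)$. The complex becomes
$$k\oplus Z(R)\longrightarrow R\longrightarrow R\longrightarrow k\oplus Z(R),$$
with $\partial_1^*(t,z)=t-z$ and $\partial_2^*(h)=\sum x_a\varphi(hy_a)-\sum\varphi(hx_a)y_a=\nu(h)-h$. Hence $H^0=k$ and $H^1=\Ker(\nu-\id)/Z(R)$. In top degree we have $H^3\simeq k\otimes_A\Ext_A^3(k,A)$, which has dimension $c$. The Euler characteristic of the complex is zero, and this determines $\dim H^2$.

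(3) Projective $F$-modules are projective over $K$, by Theorem \ref{thm:pbw}. So if $\cd(A)$ is finite, the $T$-module $R=\one_1$ has finite projective dimension. As $T$ is self-injective, $R$ is then projective over $T$, that is, separable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asn}]
Assume first that $k$ is a field. Let $R=k^n$, with minimal idempotents $\epsilon_j$ and $x_j=y_j=\epsilon_j$. We make the resolution $e_0\cC(F,\one)$ explicit by means of Lemma \ref{lem:morita}, under which $p(\epsilon_j\otimes\epsilon_l)i$ corresponds to $u_{jl}$.

We have $e_0C^-=A^n$, and we identify $e_0C^+$ with $A^n$ through $\theta'$. Then $\partial_2$ becomes $\theta\theta'-1$, which is left multiplication by $u-1$. Next $e_0Fe_1\otimes_TR=\bigoplus_je_0F(\epsilon_j\otimes\epsilon_j)$. Right multiplication by $i$ identifies the $j$-th summand with $u_{jj}A$, because $\rb=0$ gives $(\epsilon_j\otimes\epsilon_j)ip(\epsilon_j\otimes\epsilon_j)=\epsilon_j\otimes\epsilon_j$. With $D={\rm diag}(u_{11},\dots,u_{nn})$, the resolution is
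$$0\to A\oplus DA^n\xrightarrow{\ \partial_3\ }A^n\xrightarrow{\ u-1\ }A^n\xrightarrow{\ \partial_1\ }A\oplus DA^n\to k\to0.$$
Here $\partial_1(v)=(\sum_jv_j,-Dv)$, and Lemma \ref{lem:id} gives $\partial_3(a,v)=(a-v_j)_j$. We have $Du=uD=D$. So the copies of $DA^n$ in degrees $3$ and $2$ form an acyclic subcomplex, and those in degrees $1$ and $0$ form an acyclic quotient. Removing them leaves \eqref{eq:res}, up to the sign of the middle map.

Now let $k=\mathbb Z$ and $R=\mathbb Z^n$. The definitions of $F$ and $G$ and the proof of Lemma \ref{lem:morita} still make sense, and commute with base change. By Lemma \ref{lem:koszul} and \eqref{eq:segre}, the finitely generated group $G_d$ has the same dimension over every field, so it is free. The surjection $G_d\to\gr_dF$ is injective over $\mathbb Q$ by Theorem \ref{thm:pbw}, so it is bijective. Hence $F$ and $A$ are free abelian groups.

Thus \eqref{eq:res} is a bounded complex of free abelian groups that becomes exact over $\mathbb Q$ and over every finite prime field. By the universal coefficient theorem, its homology is both torsion and torsion-free. It is therefore exact, hence contractible over $\mathbb Z$, and it remains exact over every commutative ring $k$.

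Finally, applying $\Hom_A(-,A)$ to the four projective terms of \eqref{eq:res} gives the image of the same complex under the anti-automorphism $S$. So the cohomology is the trivial left module, in degree $3$, and $A$ is Calabi-Yau. Applying $\Hom_A(-,k)$ gives $k\to0\to0\to k$, since $\varepsilon(1-u_{jj})=0$.
\end{proof}

\subsection{Arbitrary measures on semisimple algebras}
The eigenspaces of multiplication by $\omega$ in a semisimple measured algebra are measured algebras with scalar handle element. For states on $C^*$-algebras, the free product decomposition below is due to De Commer, Freslon and Yamashita \cite{dfy}.

\begin{theorem}\label{thm:ss}
Let $k$ be algebraically closed, let $R$ be semisimple, and let $\varphi$ be any measure on $R$. Let $R_1,\dots,R_r$ be the eigenspaces of $\omega$ of dimension at least $2$, and put $A_j=\Aaut(R_j,\varphi|_{R_j})$. Then $A=\Aaut(R,\varphi)$ is the free product $A_1*\dots*A_r$, and the following hold.
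\begin{enumerate}
\item $A$ is homologically smooth, and $H^q(A,k)\simeq\bigoplus_jH^q(A_j,k)$ for $q\geq1$.
\item If some $R_j$ has dimension at least $4$, then $\cd(A)=3$. Otherwise $\cd(A)=0$ if $r\leq1$, and $\cd(A)=1$ if $r\geq2$.
\item $A$ is twisted Calabi-Yau if and only if $r\leq1$, or $r=2$ and $\dim R_1=\dim R_2=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The spectral idempotents of $\omega$ are polynomials in $\omega$, hence are coinvariant. So a map as in \eqref{eq:pres} is the same as a family of such maps, one for each eigenspace, and $A$ is the free product.

If $\dim R_j\geq4$, Theorem \ref{thm:main}(2) applies to $A_j$. If $m=\dim R_j\leq3$, then $R_j=k^m$ with a uniform measure, and $A_j=A_s(m)$. This algebra is commutative in any characteristic. Indeed, for $m=3$ the identity $u_{11}u_{22}u_{13}=u_{11}(1-u_{21}-u_{23})u_{13}=0$ gives $u_{11}u_{22}=u_{11}u_{22}u_{11}$, and reversing words gives $u_{22}u_{11}=u_{11}u_{22}u_{11}$. So $A_j$ is the algebra of functions on the symmetric group $S_m$, which is Calabi-Yau of dimension $0$. This settles the case $r\leq1$.

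Let $r\geq2$. The free product $A$ is free over each $A_j$ on both sides, and the augmentation ideals satisfy $A^+\simeq\bigoplus_jA_j^+\otimes_{A_j}A$. This gives (1) and the upper bounds in (2). It also gives $\Ext_A^3(k,A)\simeq\bigoplus_jA\otimes_{A_j}\Ext^3_{A_j}(k,A_j)$, which is non-zero if some $\dim R_j\geq4$.

Put $t_j=0$ if $\dim R_j\geq4$, and otherwise let $t_j\in A_j$ be the characteristic function of the unit of $S_m$. In both cases $\Hom_{A_j}(k,A)=At_j$ and $\Ext^1_{A_j}(k,A)=0$. Hence $\Hom_{A_j}(A_j^+,A)=A/At_j$, and
$$E:=\Ext_A^1(k,A)\simeq{\rm Coker}\Bigl(A\longrightarrow\bigoplus_jA/At_j\Bigr).$$
There exist characters $\psi$ of $A$ vanishing on all the $t_j$, and for each of them $k_\psi\otimes_AE$ has dimension $r-1$. So $E\neq0$, which completes the proof of (2).

If $A$ is twisted Calabi-Yau, its dimension must be $1$, so all $R_j$ have dimension at most $3$. Moreover $\dim E=1$. This forces $r=2$ and $\psi$ to be unique, so $\dim R_1=\dim R_2=2$. Conversely, in that case $A$ is freely generated by the idempotents $t_1,t_2$. Then $\Hom_A(k,A)=At_1\cap At_2=0$, and $E=A/(At_1+At_2)$ is one-dimensional.
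\end{proof}

\section{Nilpotent handle elements}

It remains to ask whether Theorem \ref{thm:main}(1), or at least the finiteness property it contains, holds for all measured algebras. We show that it does not.

\begin{theorem}\label{thm:wild}
Let $k$ have characteristic zero and let $\Gamma$ be a finitely presented group. There is a measured algebra $(R,\varphi)$, with $\varphi$ a trace and $\omega^2=0$, such that $k\Gamma$ is a Hopf algebra retract of $A=\Aaut(R,\varphi)$. In particular $H^*(\Gamma,k)$ is a direct summand of $H^*(A,k)$.
\end{theorem}

\begin{proof}
Let $P$ be the poset of simplices of a finite connected simplicial complex with fundamental group $\Gamma$. Its incidence algebra $kP$ has a basis $e_{xy}$, $x\leq y$, and we write $e_x=e_{xx}$. Let $\Lambda=kP\oplus\bigoplus_xE_x$, where each $E_x=e_xE_xe_x$ is finite-dimensional and has zero product, on both sides, with every $E_y$ and with every $e_{yz}$, $y<z$. Let $R=\Lambda\oplus\Lambda^*$ be the trivial extension of $\Lambda$ by its dual bimodule, and put $\varphi(a,f)=f(1)$. This is a measure and a trace. We have $\omega\in\Lambda^*$, so $\omega^2=0$. Increasing $\dim E_x$ by one increases $n_x=\dim e_xR$ by two and leaves the other $n_y$ unchanged. We may thus assume that the $n_x$ are pairwise distinct.

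The linear form $t(r)=\varphi(r\omega)=\sum\varphi(y_arx_a)$ is colinear, and is the trace of left multiplication by $r$. In characteristic zero, the Jacobson radical $J$ is the kernel of the bilinear form $t(sr)$. So $J=\{r:r\omega=0\}$ is a subcomodule, and $\gr R=\bigoplus_dJ^d/J^{d+1}$ is a comodule algebra. On $R/J=\bigoplus_xke_x$, the form $t$ induces a colinear measure with handle element $\sum_xn_x^{-1}e_x$. This element is coinvariant, and hence so is each $e_x\in R/J$.

For $x<y$ we have $e_xRe_y=ke_{xy}$. So $e_x(\gr R)e_y$ is a one-dimensional subcomodule, spanned by the leading term $\bar e_{xy}$, which has degree $\dim y-\dim x$. It determines a group-like element $g_{xy}\in A$. For $x<y<z$ we have $\bar e_{xy}\bar e_{yz}=\bar e_{xz}$, and therefore $g_{xy}g_{yz}=g_{xz}$. Let $H$ be the abstract group with these generators and relations. We have obtained a Hopf algebra map $kH\to A$.

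Conversely, grade $\Lambda$ by $H$, placing $e_{xy}$ in degree $g_{xy}$ for $x<y$, and $e_x$ and $E_x$ in the neutral degree. Place $(\Lambda_g)^*$ in degree $g^{-1}$. This is an algebra grading of $R$, and $\varphi$ vanishes outside the neutral degree. The resulting Hopf algebra map $A\to kH$ is left inverse to $kH\to A$.

Finally, $H$ is the fundamental group of the order complex of $P$ with all its vertices identified. It is thus the free product of $\Gamma$ with a free group, and it retracts onto $\Gamma$.
\end{proof}

\begin{rem}
Taking $\Gamma=\mathbb Z^d$ gives $H^d(A,k)\neq0$, for any prescribed $d$. Taking for $\Gamma$ the finitely presented group of Stallings \cite{sta}, whose third rational homology is infinite-dimensional, gives a quantum symmetry algebra that is not of type $FP_\infty$. So the hypothesis on $\omega$ in Theorem \ref{thm:main} cannot be dropped. We do not determine which measured algebras with non-zero nilpotent handle element have a twisted Calabi-Yau quantum symmetry algebra.
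\end{rem}

\end{document}
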